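\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\title[Removing deviations by conjugacy]{Removing deviations by conjugacy: a minimax theorem for surface homeomorphisms}
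\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how small the displacement of a surface homeomorphism isotopic to the identity can be made by a conjugacy. On a translation surface of any genus, if lengths are measured by a norm whose unit ball is a triangle, the infimum is exactly the maximal rotation speed of the ergodic measures. It follows that on a hyperbolic surface the two quantities agree up to a factor depending only on the surface. On the torus, a homeomorphism whose rotation set is interior to a triangle is conjugate to one whose displacements all lie in that triangle. Up to homothety, no other rational polygon has this property, and neither does the disc.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rotation invariants describe how orbits move over long times. A basic problem is to know what they say about short times. On the circle the answer is complete. Let $F:\R\to\R$ lift an orientation-preserving circle homeomorphism of rotation number $\rho$. Then $|F^n(x)-x-n\rho|<1$, and the change of coordinate $H=\frac1n\sum_{j<n}F^j$ satisfies
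\[
\big|HFH^{-1}(y)-y-\rho\big|<1/n\qquad\text{for all } y\in\R .
\]
So deviations are bounded, and after a conjugacy the rotation number even gives the displacement of every point in a single step, up to an arbitrarily small error.

On surfaces, the first of these two facts has grown into the theory of \emph{bounded deviations}. The second has had no counterpart for general homeomorphisms. Averaging still makes sense, but an average of homeomorphisms of the plane is not injective, and one obtains no new coordinates.

\bigskip

This paper gives the two-dimensional statement, for all homeomorphisms isotopic to the identity of closed ori\-ent\-able surfaces of genus $g\ge1$. No hypothesis on fixed points, recurrence or regularity is needed. The answer depends on the shape of the norm used to measure displacements: nothing is lost for triangles, and a bounded factor is lost in general.

\subsection*{Displacements of torus homeomorphisms}

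Write $\Homeo_0(S)$ for the group of homeomorphisms of a surface $S$ isotopic to the identity. Let $\wt f$ be a lift to $\R^2$ of $f\in\Homeo_0(\T^2)$. Its \emph{displacements} are the vectors $\wt f(x)-x$. Its \emph{rotation set} $\rot(\wt f)$ consists of the limits of sequences $(\wt f^{n_k}(x_k)-x_k)/n_k$ with $n_k\to\infty$; it is compact and convex \cite{MZ}.

When $\rot(\wt f)$ has interior, $\wt f^n(x)-x$ stays at bounded distance from $n\rot(\wt f)$ \cite{AZ,LCT}. Bounds in the normal direction are known for rotation segments, see for instance \cite{Dav}. In these results the bound depends on $f$ and is only significant for large $n$.

Conjugacies have been studied when the rotation set is a point. For diffeomorphisms with a totally irrational rotation vector, Kwapisz \cite{Kwa} built dynamical tilings attached to Farey triples, and obtained conjugates arbitrarily close to the translation. The closed annulus is treated in \cite{BCLP,Mil}. See \cite{LPSW} for the related study of continuous conjugacy invariants.

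\subsection*{Known results in higher genus}

In genus $g\ge2$, each ergodic measure has a rotation speed, and if this speed is positive then typical orbits follow geodesics \cite{GGL}. Guih\'eneuf and Tal \cite{GT1,GT2} proved bounded deviations with respect to closed tracking geodesics and to minimal tracking laminations. Guih\'eneuf \cite{Gui} obtained bounded deviations from large rotation sets.

For surfaces with boundary other than the disc and the annulus, Militon \cite{Mil} showed that maps of zero speed have conjugates arbitrarily close to the identity, and he conjectured the same for closed surfaces. His argument cuts the surface along disjoint arcs. On a closed surface one has to handle curves that cross. We know of no earlier result that computes the least displacement in a conjugacy class of positive speed on a closed surface.

\subsection*{Rotation speed and minimal displacement}

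Let $S$ be a closed oriented surface of genus $g\ge1$, with universal cover $\wt S$ and deck group $\G$. Each $f\in\Homeo_0(S)$ has a lift $\wt f$ commuting with $\G$. It is unique if $g\ge2$, and we fix one if $g=1$.

Equip $S$ with a \emph{translation structure}: a flat metric with finitely many cone points, given by charts whose transition maps are translations. Tangent vectors are then vectors of $\R^2$. Let $K\subset\R^2$ be compact and convex, with $0$ in its interior. It is the unit ball of a possibly asymmetric norm. Let $d_K(x,y)$ be the infimum of the lengths, for this norm, of the paths from $x$ to $y$ in $\wt S$.

\begin{definition}
Put $\|\wt f\|_K=\max_x d_K(x,\wt f(x))$. The \emph{rotation speed} and the \emph{minimal displacement} of $f$ are
\[
\vartheta_K(f)=\lim_{n\to\infty}\frac1n\|\wt f^n\|_K,\qquad
\delta_K(f)=\inf_{h\in\Homeo_0(S)}\big\|\wt h\wt f\wt h^{-1}\big\|_K .
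\]
For a Riemannian or flat metric on $S$, we define $\vartheta(f)$ and $\delta(f)$ in the same way.
\end{definition}

The speed is a conjugacy invariant and is at most $\|\wt f\|_K$. Hence $\vartheta_K\le\delta_K$. The speed can be read on ergodic measures, by Kingman's theorem and its uniform version \cite{Sch}.

\begin{lemma}\label{LemErg}
For every ergodic $f$-invariant probability $\mu$, the sequence $\frac1n d_K(x,\wt f^n(x))$ converges $\mu$-almost everywhere to a constant $\vartheta_{K,\mu}$, and $\vartheta_K(f)=\sup_\mu\vartheta_{K,\mu}$.
\end{lemma}

For a hyperbolic metric, the corresponding constants are the speeds $\vartheta_\mu$ of \cite{GGL,GT1}.

\subsection*{Main results}

Our main theorem says that for triangular norms the ergodic measures are the only obstruction.

\begin{theo}\label{ThA}
Let $S$ be a translation surface of genus $g\ge1$ and let $\Delta$ be a triangle containing $0$ in its interior. For every $f\in\Homeo_0(S)$,
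\[
\inf_{h\in\Homeo_0(S)}\ \max_{x\in\wt S}\ d_\Delta\big(x,\wt h\wt f\wt h^{-1}(x)\big)\;=\;\sup_{\mu\text{ ergodic}}\vartheta_{\Delta,\mu}.
\]
\end{theo}

Thus, for any $c>\vartheta_\Delta(f)$, some conjugate $\wt f_1$ satisfies $d_\Delta(x,\wt f_1^{\,n}(x))\le cn$ for all $x$ and all $n\ge1$, with no additive constant. On the torus the triangle may be placed anywhere.

\begin{theo}\label{ThB}
Let $f\in\Homeo_0(\T^2)$ and let $\Delta$ be a triangle whose interior contains $\rot(\wt f)$. Then there is $h\in\Homeo_0(\T^2)$ such that all displacements of $\wt h\wt f\wt h^{-1}$ belong to $\Delta$.
\end{theo}

One might expect the same for every convex set, since averaging gives a non-injective change of coordinates with this property. That is false.

\begin{theo}\label{ThC}
Let $K\subset\R^2$ be compact and convex. Suppose that $K$ has four extreme points which are pairwise non-parallel, have rational directions, and span a quadrilateral containing $0$ in its interior. Then some smooth $f\in\Homeo_0(\T^2)$ has a lift with $\delta_K(f)>\vartheta_K(f)$.
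\end{theo}

For $s$ between these two numbers, $\rot(\wt f)$ is interior to $sK$, but no conjugate has all its displacements in $sK$. The hypothesis holds for the unit disc. After a translation, it holds for every rational polygon with at least four vertices. So triangles are the only rational polygons whose homothetic copies all satisfy Theorem~\ref{ThB}. We expect this to be general.

\begin{conjecture}
On any translation surface, if $K$ is not a triangle, then $\delta_K(f)>\vartheta_K(f)$ for some $f$.
\end{conjecture}

\subsection*{Consequences}

For other metrics the loss is bounded independently of $f$.

\begin{corollary}\label{CorD}
For the Euclidean metric of any translation surface, $\vartheta(f)\le\delta(f)\le2\vartheta(f)$. For any closed hyperbolic surface $S$ there is $C>0$ such that
\[
\sup_\mu\vartheta_\mu\;\le\;\delta(f)\;\le\;C\sup_\mu\vartheta_\mu\qquad\text{for all } f\in\Homeo_0(S).
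\]
\end{corollary}

In particular, in genus $g\ge2$, a conjugacy-invariant subset of $\Homeo_0(S)$ is a neighbourhood of the identity if and only if it contains $\{\vartheta<\eps\}$ for some $\eps>0$. By Theorem~\ref{ThC}, the factor $2$ cannot be replaced by $1$.

\begin{corollary}\label{CorE}
Let $f\in\Homeo_0(\T^2)$ and $\eps>0$. Some conjugate of $\wt f$ has all its displacements $\eps$-close to the image of $\rot(\wt f)$ under a homothety of ratio $-2$. If $\rot(\wt f)$ is a point, a segment or a triangle, they can be made $\eps$-close to $\rot(\wt f)$ itself.
\end{corollary}

In the degenerate case of zero speed, or of a one-point rotation set, these corollaries reduce to the statements conjectured in \cite{Mil}.

It is suggested in \cite{GT1} that, in the absence of rotational horseshoes, the rotational dynamics should resemble that of a flow. Thin triangles give a statement of this kind that holds for every point and every step.

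\begin{corollary}\label{CorF}
Let $S$ be a translation surface, $f\in\Homeo_0(S)$ and $v\ge0$. Suppose that for every ergodic measure, almost every forward orbit of $\wt f$ stays at sublinear distance from a point moving horizontally to the right at a constant speed at most $v$. Then for every $\eps>0$ there is a conjugate $\wt f_1$ such that each $x$ is joined to $\wt f_1(x)$ in time one by a path whose velocity stays $\eps$-close to $[0,v]\times\{0\}$.
\end{corollary}

\subsection*{Plan of the paper}

Section~\ref{SecPrelim} shows that, for a triangular norm, a maximum of distance functions is again a distance function. This takes the place of averaging. The role of such lattice properties in nonpositive curvature is developed in \cite{Hae}.

In Section~\ref{SecWalls} we use it to build three families of cross-sections of the suspension flow of $f$, one for each side of $\Delta$. In Section~\ref{SecMin} we simplify their intersections until they form the same pattern as in a linear model, and we read the conjugacy from this pattern. The idea of putting three cross-sections in minimal position is due to Kwapisz \cite{Kwa}, on the three-torus. The two simplifying moves adapt cut-and-paste arguments of \cite{FHS,HS}. In higher genus the model is branched and two cross-sections meet along many curves. We handle this with a marking that survives both moves.

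Section~\ref{SecFour} proves Theorem~\ref{ThC} and is independent of the rest.

\section{Preliminaries on triangular norms}\label{SecPrelim}

We will use two classical facts about a closed surface $S$. The first is in \cite{Mun}. The second follows from \cite{EK}, see \cite[Proposition~2.3]{Mann}.

\begin{theorem}\label{ThFrag}
Every homeomorphism of $S$ is a uniform limit of diffeomorphisms. Given an open cover $U_1,\dots,U_p$ of $S$, every homeomorphism close enough to the identity is a product $s_p\cdots s_1$ with $s_j$ supported in $U_j$.
\end{theorem}

Fix a translation structure with developing map $D:\wt S\to\R^2$, and a triangle $\Delta$ with $0$ in its interior. Write $\Delta=\{N\le1\}$, where $N=\max(\lambda_1,\lambda_2,\lambda_3)$ and the $\lambda_k$ are linear forms. Any two of these forms are independent, and there are weights $\omega_k>0$ with
\[
\textstyle\sum_k\omega_k=1,\qquad\sum_k\omega_k\lambda_k=0 .
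\]
Put $d=d_\Delta$ and $\psi_k=\lambda_k\circ D$, so that $\psi_k(y)-\psi_k(x)\le d(x,y)$.

The words \emph{geodesic} and \emph{convex} refer to the Euclidean length metric of $\wt S$, which is CAT(0). Geodesics are the broken lines making angles at least $\pi$ on both sides at every point. They are unique and depend continuously on their endpoints. If $\xi$ is a small vector of the tangent cone at $y$, we write $y+\xi$ for the corresponding point.

Fix $z\in\wt S$, and let $L(y)$ be the $N$-length of the geodesic from $z$ to $y$. For $y\ne z$, let $e$ be the direction in which this geodesic arrives at $y$, and let $A=\{k:\lambda_k(e)=N(e)\}$. Let $V$ be the open sector of vectors at $y$ making an angle less than $\pi$ with the direction that points back to $z$. This sector is a full turn. Both its sides have direction $e$, so $\lambda_k>0$ on them for $k\in A$. For $y=z$ put $V=\emptyset$.

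\begin{lemma}\label{LemLocal}
For small $\xi$,
\begin{equation}\label{EqLocal}
L(y+\xi)-L(y)=\begin{cases}\max_{k\in A}\lambda_k(\xi)&\text{if }\xi\in V,\\ N(\xi)&\text{otherwise.}\end{cases}
\end{equation}
Moreover $L=d(z,\cdot)$, and the sublevel sets of $L$ are convex.
\end{lemma}

\begin{proof}
If $\xi\notin V$, the geodesic from $z$ to $y+\xi$ passes through $y$. Suppose that $\xi\in V$ points, say, to the left of $[z,y]$. Let $z'$ be the last interior point of $[z,y]$ where the angle on the left exceeds $\pi$, or $z'=z$ if there is none. The left side of $[z',y]$ is flat. So for small $\xi$ the geodesic to $y+\xi$ follows $[z,z']$ and then goes straight. With $e=D(y)-D(z')$ we get $L(y+\xi)-L(y)=N(e+\xi)-N(e)$, which gives \eqref{EqLocal}.

By \eqref{EqLocal}, $L$ is continuous and increases along any broken line by at most its $N$-length. Hence $L\le d(z,\cdot)$. The reverse inequality is clear.

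Let $y$ be the first point of some geodesic at which $L$ is maximal, and suppose it is not an endpoint. By \eqref{EqLocal}, both directions of this geodesic at $y$ lie in $\{\xi\in V:\lambda_k(\xi)\le0\text{ for }k\in A\}$, and the backward one lies in the interior. This set is a sector of angle at most $\pi$, a contradiction. So the sublevel sets are convex.
\end{proof}

\begin{lemma}\label{LemJoin}
Let $F=\max_j\big(s_j+d(z_j,\cdot)\big)$, for finitely many $z_j\in\wt S$ and $s_j\in\R$. Then $F$ has a unique minimum point $z$, and $F=F(z)+d(z,\cdot)$.
\end{lemma}

\begin{proof}
We first claim that if $y$ is not a strict local minimum of $F$, then some $y'\neq y$ satisfies
\begin{equation}\label{EqDescent}
F(y')+d(y',y)\le F(y).
\end{equation}
Consider the indices $j$ realising the maximum at $y$, with the sets $A_j$ and $V_j$ given by Lemma~\ref{LemLocal}, and let $A=\bigcup A_j$. There is a small $\xi\ne0$ with $F(y+\xi)\le F(y)$. By \eqref{EqLocal}, $\xi$ belongs to every $V_j$, and $\lambda_k(\xi)\le0$ for $k\in A$. In particular $A$ has at most two elements.

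Among the nonzero tangent vectors on which all $\lambda_k$, $k\in A$, are nonpositive, let $C$ be the component containing $\xi$. It avoids the sides of each $V_j$, so it is contained in each $V_j$. Hence $F(y+\xi')-F(y)=\max_{k\in A}\lambda_k(\xi')$ for small $\xi'\in C$. Choose a vertex of $\Delta$ at which $\lambda_k=1$ for all $k\in A$, and let $\xi'\in C$ be its opposite. Then $y'=y+\eps\xi'$ satisfies $F(y')=F(y)-\eps$ and $d(y',y)\le\eps$. This proves the claim.

The function $F$ is proper, so it has a minimum point $z$. Its sublevel sets are convex, so no point $y\ne z$ is a strict local minimum. Given $y$, minimise $F$ on the compact set of points $y'$ satisfying \eqref{EqDescent}. By the claim and the triangle inequality, the minimum can only be attained at $z$. So $F(y)\ge F(z)+d(z,y)$. The reverse inequality is the triangle inequality.
\end{proof}

\section{A special system of walls}\label{SecWalls}

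Theorems~\ref{ThA} and~\ref{ThB} will both follow from the next statement. In it, $R$ is either the identity of $\wt S$ or, when $S=\R^2/\Z^2$, the translation by a rational vector.

\begin{prop}\label{PropMain}
Suppose that the forms $\lambda_k$ and the periods of $D$ are rational, and that
\[
\limsup_{n\to\infty}\frac1n\max_x d\big(x,R^{-n}\wt f^n(x)\big)<1 .
\]
Then for every $\eps>0$ there is $h\in\Homeo_0(S)$ such that $d\big(y,R^{-1}\wt h\wt f\wt h^{-1}(y)\big)\le1+\eps$ for all $y\in\wt S$.
\end{prop}

We keep these hypotheses until the end of its proof.

\subsection{A map between suspensions}

Let $G=\G\times\Z$, and let $\sigma$ generate the second factor. If $F$ is a homeomorphism of $\wt S$ commuting with $\G$, the \emph{$F$-action} of $G$ on $\wt S\times\R$ is defined by
\[
\gamma(x,t)=(\gamma x,t)\quad(\gamma\in\G),\qquad\sigma(x,t)=(F^{-1}(x),t+1).
\]
It is free, proper and cocompact. The \emph{verticals} $\{x\}\times\R$ project to the orbits of the suspension flow. Since $G$ is torsion-free, nonempty compact sets have trivial stabilisers.

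\begin{lemma}\label{LemPsi}
There is a continuous map $\Psi:\wt S\times\R\to\wt S\times\R$, equivariant from the $\wt f$-action to the $R$-action, such that each function $(t-\psi_k)\circ\Psi$ increases strictly from $-\infty$ to $+\infty$ along every vertical.
\end{lemma}

\begin{proof}
Choose $c<1$ larger than the $\limsup$ in Proposition~\ref{PropMain}. As in the usual construction of sub-actions, put
\[
F_x(y)=\sup_{n\ge0}\Big(d\big(R^n\wt f^{-n}(x),y\big)-nc\Big).
\]
For $n$ large, independently of $x$, we have $d(R^n\wt f^{-n}(x),x)\le nc$, and the $n$-th term is then at most the term $n=0$. So the supremum is over a fixed finite set, and Lemma~\ref{LemJoin} gives $F_x=s(x)+d(z(x),\cdot)$. By uniqueness of the minimum point, $z$ and $s$ are continuous, $z$ commutes with $\G$, and $s$ is $\G$-invariant.

Shifting $n$ gives $F_{\wt f(x)}(Ry)\ge F_x(y)-c$. Evaluating at $y(x)=R^{-1}z(\wt f(x))$, we obtain
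\[
b(x):=1+s(\wt f(x))-s(x)-d\big(z(x),y(x)\big)\ \ge\ 1-c>0 .
\]
Let $(z_t)_{t\in[0,1]}$ be the constant-speed geodesic from $z(x)$ to $y(x)$, and put
\[
\Psi(x,t)=\Big(z_t,\ s(x)+d(z(x),z_t)+t\,b(x)\Big).
\]
Then $\Psi(x,1)=\sigma\Psi(\wt f(x),0)$, so $\Psi$ extends equivariantly. By Lemma~\ref{LemLocal}, $d$ is additive along geodesics. Therefore $(t-\psi_k)\circ\Psi$ increases at rate at least $1-c$.
\end{proof}

\subsection{The linear model}

The periods being rational, $D$ descends to a branched covering of $S$ over a torus. So the periods form a lattice, and $D$ is a covering map outside a discrete periodic set $B\subset\R^2$ of branch values.

Let $m$ be a large integer, and put
\[
\varphi_k(y,t)=m\,\omega_k\big(t-\psi_k(y)\big)-\theta_k\qquad(k=1,2,3),
\]
with constants $\theta_k\in[0,1]$. The notation $O(1/m)$ will refer to bounds uniform in all other variables. We take $m$ among the multiples of a suitable integer. Then, for the $R$-action, $\varphi_k\circ g=\varphi_k+\chi_k(g)$ for some homomorphisms $\chi_k:G\to\Z$. The sum $\chi_1+\chi_2+\chi_3$ vanishes on $\G$ and equals $m$ at $\sigma$.

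The $\varphi_k$ are the pull-backs by $D\times\Id$ of three affine coordinates on $\R^2\times\R$. We choose the $\theta_k$ so that no line on which two of these coordinates are integers meets $B\times\R$. This excludes only countably many hyperplanes of parameters.

The \emph{model wall} of \emph{label} $(k,i)$ and \emph{colour} $k$ is $W^0_{k,i}=\{\varphi_k=i\}$, where $i\in\Z$. It is the graph of a function on $\wt S$. A \emph{model line} is a component of the intersection of two walls of different colours. The model is a branched cover of the cubical tiling of $\R^3$. For large $m$, the projection to $\R^2$ of each closed cube contains at most one point of $B$. This gives the following properties.

\begin{itemize}
\item[(M1)] $D\times\Id$ maps each model line homeomorphically onto a straight line. So a model line meets each wall of the third colour $k$ exactly once, and $\chi_k$ is injective on its stabiliser.
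\item[(M2)] Each wall is cut by the others into closed discs, its \emph{faces}, which are cyclic covers of parallelograms branched over at most one interior point. A model line in this wall meets a face in one edge or not at all.
\item[(M3)] The components of the complement of all the walls have diameter $O(1/m)$.
\end{itemize}

\subsection{Marked wall systems}

\begin{definition}
A \emph{wall system} is a family of continuous functions $a_{k,i}:\wt S\to\R$, for $k\in\{1,2,3\}$ and $i\in\Z$, whose graphs $W_{k,i}$ satisfy the following.
\begin{itemize}
\item[(W1)] For the $\wt f$-action, $g(W_{k,i})=W_{k,i+\chi_k(g)}$.
\item[(W2)] $a_{k,i}<a_{k,i+1}$, and $a_{k,i}\to\pm\infty$ as $i\to\pm\infty$.
\item[(W3)] For labels $u,v$ of different colours, $Z_{uv}=\{a_u=a_v\}$ is a topological $1$-submanifold across which $a_u-a_v$ changes sign.
\item[(W4)] Near a point where $a_u=a_v=a_w$, the curves $Z_{uv},Z_{vw},Z_{uw}$ are, up to homeomorphism, three concurrent straight lines.
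\end{itemize}
A \emph{double curve} is a component of the intersection of two walls. A \emph{triple point} is a point common to three walls.

A \emph{marking} is a $G$-equivariant map $L\mapsto L^0$ from double curves to model lines with the same two labels, such that the marks of the three curves through any triple point $p$ have a common point $p^0$.
\end{definition}

The walls form a locally finite family, so there are finitely many $G$-orbits of double curves and of triple points. A double curve is either a circle, or a line on which its stabiliser acts cocompactly. By (M1),
\begin{equation}\label{EqSame}
\text{two triple points with the same labels on one double curve have the same mark.}
\end{equation}
We put $n_k(x,t)=\max\{i:a_{k,i}(x)\le t\}$. In the model, $n_k=\lfloor\varphi_k\rfloor$.

\begin{prop}\label{PropExist}
There exists a marked wall system.
\end{prop}

\begin{proof}
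The integer level sets of $\Phi_k=\varphi_k\circ\Psi$ satisfy (W1) and (W2). We perturb them to obtain (W3) and (W4). Some care is needed because $f$ is not smooth.

Choose an integer $J\ge4$ so large that $\Phi_k(x,t+1/J)-\Phi_k(x,t)$ is uniformly small. This difference is bounded below by some $\eta>0$. Using a fine triangulation, cover $S$ by the interiors of three sets $E_1,E_2,E_3$, each a finite disjoint union of very small closed discs. By Theorem~\ref{ThFrag}, we can write $\wt f=\wt f_*\wt s_3\wt s_2\wt s_1$, where $f_*$ is a diffeomorphism very close to $f$ and $\wt s_j$ is supported in the lifts of the discs of $E_j$.

For $0\le j<J$, choose smooth functions $b_{k,j}$ that are $\eta/10$-close to $\Phi_k(\cdot,j/J)$ and satisfy $b_{k,j}\circ\gamma=b_{k,j}+\chi_k(\gamma)$ for $\gamma\in\G$. For $j=1,2,3$ we also require $b_{k,j}$ to be constant on each lifted disc of $E_j$. Put $b_{k,J}=b_{k,0}\circ\wt f_*+\chi_k(\sigma)$. Then $b_{k,j}<b_{k,j+1}$ for $0\le j<J$. So there are smooth functions $B_k$ on $\wt S\times\R$ such that
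\[
B_k(\cdot,j/J)=b_{k,j},\qquad\partial_tB_k>0,\qquad B_k\circ g=B_k+\chi_k(g)\ \text{ for the $\wt f_*$-action.}
\]
By Sard's theorem, after adding small constants, the integer points are regular values of each pair $(B_k,B_l)$ and of $(B_1,B_2,B_3)$. We can also ensure that $B_k$ takes non-integer values on the discs of $E_j$ at height $j/J$.

Let $S_t$ be equal to $\Id$, $\wt s_1$, $\wt s_2\wt s_1$ and $\wt s_3\wt s_2\wt s_1$ on the intervals $[0,\frac1J)$, $[\frac1J,\frac2J)$, $[\frac2J,\frac3J)$ and $[\frac3J,1]$. Extend it by $S_{t+1}=\wt f_*^{-1}S_t\wt f$. The bijection $(x,t)\mapsto(S_t(x),t)$ is equivariant from the $\wt f$-action to the $\wt f_*$-action. Away from the discs above and their translates, it is a local homeomorphism preserving verticals. Since $b_{k,j}\circ\wt s_j=b_{k,j}$, the function $\Phi'_k(x,t)=B_k(S_t(x),t)$ is continuous, and it is strictly increasing on verticals. Its integer level sets avoid the discs, so they form a wall system. Moreover $\Phi'_k$ is as close to $\Phi_k$ as we wish.

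For small $\eps$, each component of $\{|\varphi_k-i|<\eps,\ |\varphi_l-j|<\eps\}$ is a tube around a single model line, on which $(\varphi_1,\varphi_2,\varphi_3)$ are coordinates. If $|\Phi_k'-\Phi_k|<\eps$, then $\Psi$ sends each double curve into one such tube, and we mark the curve by the core of that tube. A triple point is sent into a small coordinate box around a model triple point, through which its three marks pass.
\end{proof}

\section{Minimal position}\label{SecMin}

Among marked wall systems, choose one with the fewest orbits of triple points and, subject to this, the fewest orbits of double curves. We will show that it is isomorphic to the model.

\subsection{Innermost regions}

We begin with a remark on coordinates. Suppose that two triples of continuous functions on a domain of $\wt S$ have pairwise differences with the same signs at every point. Interpolating affinely between their values on each vertical, we get a homeomorphism that preserves the oriented verticals and maps the first three graphs to the second three. By (W3), (W4) and the Schoenflies theorem, we may therefore assume that three given walls are piecewise linear over a compact set, or linear near a triple point.

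Consider an \emph{upper} label $w$ and one or two \emph{lower} labels, all of different colours. Let $b$ be the maximum of the lower functions, let $U$ be a component of $\{b<a_w\}$, and put
\[
\Omega=\{(x,t):x\in\overline U,\ b(x)\le t\le a_w(x)\}.
\]
We call $\Omega$ a \emph{cap} if there are two lower labels and $U$ is bounded. We call it a \emph{lens} if there is one lower label, $U\neq\wt S$, and $\Omega$ meets only finitely many walls of the two colours involved and meets each wall of the third colour in a compact set.

We say that $\Omega$ is \emph{innermost} if, over $\overline U$, the wall of the same colour following each lower wall is strictly above $a_w$, and the wall of the same colour preceding $w$ is strictly below $b$.

\begin{lemma}\label{LemInner}
Every lens contains an innermost lens, and every cap contains an innermost cap. Two $G$-translates of an innermost region are equal or disjoint.
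\end{lemma}

\begin{proof}
Raise the indices of the lower labels and decrease that of the upper label by the largest total amount for which $\{b<a_w\}$ still meets $U$. This amount is finite. A component $U'$ of the new set that meets $U$ is contained in $U$, and it defines a region of the same kind.

Suppose this region is not innermost. Then, after one more change of index, $b\le a_w$ holds at a point $x\in\overline{U'}$. By (W3) and (W4), the strict inequality holds at points arbitrarily close to $x$. These points belong to $U'$, since the set defining $U'$ is, near $x$, a disc, a half-disc or a sector. This contradicts maximality.

A point of an innermost region determines its labels. The lower walls are the last ones of their colours at or below the point, and the upper wall is the first one of its colour at or above it. The point also determines $U$, because distinct components of $\{b<a_w\}$ have disjoint closures. This proves the last assertion.
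\end{proof}

So a modification made near an innermost region can be repeated on all its translates. We do this without further mention.

\subsection{First case: lenses}

\begin{lemma}\label{LemLens}
The minimal system has no lens.
\end{lemma}

\begin{proof}
Otherwise take an innermost lens, with lower label $u$ and upper label $w$. Its \emph{rim}, the part of $W_u\cap W_w$ over $\partial U$, is a nonempty union of double curves. Exchange $a_u$ and $a_w$ over $\overline U$. Near the lens we now have $a_u\ge a_w$, with equality only on the rim. Raise $a_u$ slightly along the rim to make the inequality strict.

Near a triple point of the rim, with third label $v$, take coordinates in which $a_v=0$, $a_u=\max(X,Y)$ and $a_w=\min(X,Y)$. There we raise $a_u$ by a bump of small slope, so that $Z_{uv}$ remains a curve across which the sign changes. Elsewhere no third wall is near the rim. As the lens is innermost, (W2) is preserved. We obtain a wall system in which the rim and its triple points have disappeared, and no triple point has been created.

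It remains to mark this system. Let $v$ have the third colour. The parts of $W_u\cap W_v$ and of $W_w\cap W_v$ in the lens have been exchanged. They are compact, so they consist of circles and of arcs with both ends on the rim. The circles carry no triple point and have trivial stabiliser, so we mark them in any equivariant way.

The ends $p,q$ of an arc satisfy $p^0=q^0$ by \eqref{EqSame}. Any other new curve of $W_u\cap W_v$ is made of pieces of old curves of $W_u\cap W_v$, joined by exchanged arcs. The two pieces adjacent to such an arc had the same mark, namely the line of $W^0_u\cap W^0_v$ through $p^0=q^0$. We give the new curve this common mark, and do the same for $W_w\cap W_v$. At the remaining triple points no mark has changed, so we get a marking.

If the rim contained a triple point, the number of orbits of triple points has decreased. If not, this number is unchanged and the number of orbits of double curves has decreased. Both cases contradict minimality.
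\end{proof}

\begin{lemma}\label{LemLines}
All double curves are lines, and distinct double curves have distinct marks. Along a double curve whose third colour is $k$, the function $n_k$ tends to $-\infty$ at one end and to $+\infty$ at the other.
\end{lemma}

\begin{proof}
A circle of $Z_{uw}$ would enclose a bounded component of $\{a_u\ne a_w\}$, which defines a lens. So each double curve $L$ is a line, translated cocompactly by some $g\ne1$. This element preserves $L^0$, so $\chi_k(g)\ne0$ by (M1). Since $n_k\circ g=n_k+\chi_k(g)$, the last assertion follows.

Suppose that two lines $L\ne L'$ of $W_u\cap W_w$ have the same mark. The stabiliser of this mark is cyclic, so some $g\ne1$ preserves both lines. In the open annulus $W_u/\langle g\rangle$ they bound a compact annulus. Let $U$ be the component of $\{a_u\ne a_w\}$ adjacent to $L$ on the side of $L'$. The corresponding region $\Omega$ is $g$-invariant with compact quotient. Now $g$ fixes the labels of the colours of $u$ and $w$, and shifts those of the third colour. Hence $\Omega$ is a lens, a contradiction.
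\end{proof}

\subsection{Second case: caps}

\begin{lemma}\label{LemCap}
The minimal system has no cap.
\end{lemma}

\begin{proof}
Otherwise take an innermost cap, with lower labels $u,v$ and upper label $w$. Its \emph{corners} are the points of $\partial U$ where $a_u=a_v=a_w$. There are no circles among the double curves. So corners exist, and $Z_{uv}\cap\overline U$ is a union of disjoint arcs joining the corners in pairs.

Choose a compact neighbourhood $V$ of $\overline U$ such that $a_w<b$ on $V\setminus\overline U$, and coordinates in which the three walls are piecewise linear over $V$. For small $\eps>0$, replace $a_w$ on $V$ by
\[
a'_w=\min(a_w,\ b-\eps).
\]
This changes nothing near $\partial V$. The change takes place in a small neighbourhood of the cap, which meets no other wall.

Now $a_w'<b$ on $V$, so the triple points over the corners have disappeared and none has been created. Over $V$, the new curves $Z_{uw}$ and $Z_{vw}$ form the boundary of
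\[
\{a'_w\le\min(a_u,a_v)\}=\{a_w\le\min(a_u,a_v)\}\ \cup\ \{|a_u-a_v|\le\eps\}.
\]
The first set on the right consists of one sector at each corner, outside $U$. The second adds a strip along each arc of $Z_{uv}\cap\overline U$, joining the sectors at its two ends. One side of this strip belongs to the new $Z_{uw}$ and the other to the new $Z_{vw}$. So we have a wall system.

The two ends of an arc have the same mark, by \eqref{EqSame}. As in Lemma~\ref{LemLens}, each new double curve is thus made of old pieces with a common mark, and we give it that mark. The result is a marked wall system with fewer orbits of triple points, a contradiction.
\end{proof}

\begin{lemma}\label{LemOnce}
Each double curve meets each wall of the third colour exactly once.
\end{lemma}

\begin{proof}
Let $L\subset W_u\cap W_v$ be a double curve and let $w$ have the third colour. By Lemma~\ref{LemLines}, the set $F=L\cap W_w$ is finite and nonempty. Its points have the same mark by \eqref{EqSame}. Distinct curves have distinct marks, so $F$ lies on a single line $L'\subset W_u\cap W_w$ and on a single line $L''\subset W_v\cap W_w$. By symmetry, any two of $L,L',L''$ meet exactly in $F$.

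Project these three lines to $\wt S$. Let $Y$ be the part of their union on which the two equal functions are at least as large as the third. By (W4), $Y$ is a trivalent graph with vertex set $F$. By Lemma~\ref{LemLines}, it contains exactly one end of each line, so it has three infinite edges.

Suppose that $Y$ contains a cycle. This cycle encloses a point where one of $a_u,a_v,a_w$ is strictly the largest. The component of that point in the set where this holds is disjoint from $Y$. It is therefore bounded and defines a cap, which is impossible. So $Y$ is a forest. A trivalent tree with $p$ vertices has $p+2$ infinite edges, so $F$ is a single point.
\end{proof}

\subsection{Identification with the model}

\begin{prop}\label{PropIso}
There is a $G$-equivariant homeomorphism $\Theta$ from the union of the walls onto the union of the model walls, which maps each $W_w$ onto $W^0_w$ and preserves the functions $n_k$.
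\end{prop}

\begin{proof}
There is at least one double curve. Indeed some $\gamma\in\G$ has $\chi_1(\gamma)=0\ne\chi_2(\gamma)$, so $n_2$ is unbounded on $W_{1,0}$. If a model line is a mark, then by Lemma~\ref{LemOnce} so is every model line meeting it. The union of the model lines is connected, by (M2) and because any two model walls of different colours meet. Hence the marking is a bijection on lines.

By Lemma~\ref{LemOnce}, the marking is also a bijection on triple points. Along each line, in both systems, the triple points are ordered by the index of the third wall. We thus get an equivariant isomorphism between the two graphs of double curves.

Let $F^0$ be a face of $W^0_w$. Its boundary corresponds to a Jordan curve in $W_w$, which bounds a disc $F$. If a double line entered the interior of $F$, it would contain an arc joining two distinct vertices of $\partial F$ and otherwise disjoint from $\partial F$. Its mark would then meet $\partial F^0$ in a disconnected set, contradicting (M2). So $F$ is a face of $W_w$. Each edge of $W_w$ borders two distinct faces obtained in this way, so every face is obtained.

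The group $G$ acts freely on the cells, so the isomorphism extends equivariantly over the faces. The values of the $n_k$ on an open cell are determined by the labels of the vertices of that cell. They are therefore preserved.
\end{proof}

\subsection{Final proof of Theorems~\ref{ThA} and~\ref{ThB} and of the corollaries}

\begin{proof}[Proof of Proposition~\ref{PropMain}]
For $r\in\Z$ put
\[
\tau_r(x)=\min\{t:(n_1+n_2+n_3)(x,t)\ge r\}.
\]
This function is continuous, and $\tau_r\le\tau_{r+1}$. Its graph $\Sigma_r$ is the union of the closed faces in whose interior $n_1+n_2+n_3=r$. It is $\G$-invariant, and $\sigma\Sigma_r=\Sigma_{r+m}$. Define $\tau^0_r$ and $\Sigma^0_r$ likewise in the model. Then $\Theta(\Sigma_r)=\Sigma^0_r$, so the formula
\[
\Theta\big(x,\tau_r(x)\big)=\big(h_r(x),\tau^0_r(h_r(x))\big)
\]
defines a homeomorphism $h_r$ of $\wt S$. It commutes with $\G$, so it lifts an element of $\Homeo_0(S)$. Equivariance under $\sigma$ gives $h_m=R^{-1}h_0\wt f$. Since $m$ can be taken arbitrarily large, it is enough to prove that
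\begin{equation}\label{EqGoal}
d\big(h_0(x),h_m(x)\big)\le1+O(1/m)\qquad\text{for all }x\in\wt S .
\end{equation}

Fix $x$ and write $\Theta(x,\tau_r(x))=(y_r,t_r)$. We have three facts.
\begin{enumerate}
\item Each $n_k(y_r,t_r)$ is nondecreasing in $r$, because $\Theta$ preserves $n_k$.
\item $t_r=r/m+O(1/m)$, because $\sum\varphi_k=mt-\sum\theta_k$ and $r\le\sum n_k\le r+2$ on $\Sigma^0_r$.
\item $y_r$ and $y_{r+1}$ are at distance $O(1/m)$. Indeed $h_{r+1}h_r^{-1}$ fixes pointwise the set $\{\tau^0_r=\tau^0_{r+1}\}$. So it maps each complementary component to one with the same boundary. These components have diameter $O(1/m)$ by (M3).
\end{enumerate}

Let $(v_r,s_r)\in\R^2\times\R$ be the point whose three coordinates $\varphi_k$ are the integers $n_k(y_r,t_r)$. It is $O(1/m)$-close to $(D(y_r),t_r)$. By (1), $\lambda_k(v_{r+1}-v_r)\le s_{r+1}-s_r$ for each $k$, that is,
\[
N(v_{r+1}-v_r)\le s_{r+1}-s_r .
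\]

Call $r$ \emph{singular} if $y_r$ is within $C/m$ of a cone point, where $C$ is a large constant. If $r$ is not singular, then $v_r$ has a unique preimage $y'_r$ under $D$ close to $y_r$. If neither $r$ nor $r+1$ is singular, then by (3) the points $y'_r$ and $y'_{r+1}$ lie in a common flat disc, so $d(y'_r,y'_{r+1})\le s_{r+1}-s_r$. Summing and using (2) and (3), we get
\begin{equation}\label{EqChain}
d(y_r,y_{r'})\le\frac{r'-r}m+O(1/m)
\end{equation}
whenever no index strictly between $r$ and $r'$ is singular.

By (3), the points $y_0,\dots,y_m$ lie in a ball of bounded radius, so they come near a bounded number of cone points. Start from $r=0$ and apply \eqref{EqChain} up to the first singular index. Then jump to the last index $r\le m$ that is near the same cone point, at a cost $O(1/m)$, and repeat. The number of jumps is bounded, which proves \eqref{EqGoal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThA}]
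By Lemma~\ref{LemErg}, we must show that $\delta_\Delta(f)\le\vartheta_\Delta(f)$. After rescaling $\Delta$, it is enough to show that $\vartheta_\Delta(f)<1$ implies $\delta_\Delta(f)\le1$.

Triangulate $S$ by Euclidean triangles, with the cone points among the vertices. The edge vectors satisfy a system of linear equations with integer coefficients, so they can be approximated by a rational solution. This gives a translation structure with rational periods, whose charts differ from the old ones by piecewise affine maps with derivative close to the identity. Approximate also $\Delta$ by a rational triangle. These changes multiply $d_\Delta$ by a factor arbitrarily close to $1$. Proposition~\ref{PropMain}, with $R=\Id$, concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThB}]
Choose a rational triangle $\Delta'$, interior to $\Delta$, whose interior contains $\rot(\wt f)$. Let $\rho$ be a rational point interior to $\Delta'$, and let $R$ be the translation by $\rho$. By definition of the rotation set, Proposition~\ref{PropMain} applies to the triangle $\Delta'-\rho$. It gives a conjugate with displacements in $\rho+(1+\eps)(\Delta'-\rho)$, and this set lies in $\Delta$ for small $\eps$.
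\end{proof}

\begin{proof}[Proof of Corollaries~\ref{CorD}, \ref{CorE} and~\ref{CorF}]
If $\Delta$ is an equilateral triangle circumscribed about the unit disc, then $N\le|\cdot|\le2N$. Hence $\delta\le2\delta_\Delta=2\vartheta_\Delta\le2\vartheta$. A hyperbolic metric is bi-Lipschitz equivalent to the metric of a translation structure, through a homeomorphism isotopic to the identity that is a radial rescaling near the cone points. This proves Corollary~\ref{CorD}.

A point, a segment or a triangle is interior to triangles contained in any of its neighbourhoods. If $\rot(\wt f)$ has interior, let $T$ be a triangle of maximal area inside it. By maximality, $\rot(\wt f)$ lies in the image of $T$ under the homothety of ratio $-2$ centred at the centroid of $T$. Theorem~\ref{ThB}, applied to a slightly larger triangle, gives Corollary~\ref{CorE}.

Finally, take a triangle $\Delta$ inside the $\eps$-neighbourhood of $[0,v]\times\{0\}$ that contains this segment in its interior. Under the hypothesis of Corollary~\ref{CorF}, $\vartheta_{\Delta,\mu}\le N(v,0)<1$ for every $\mu$. So $\delta_\Delta(f)<1$. A path of $N$-length less than $1$ can be travelled in time one with velocity in $\Delta$, which proves the corollary.
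\end{proof}

\section{An obstruction with four directions}\label{SecFour}

We now prove Theorem~\ref{ThC}. Let $e_1,\dots,e_4$ be the four extreme points, in cyclic order, and let $Q\subset K$ be their convex hull. We build a map with four periodic orbits that move at maximal speed. In optimal coordinates they would have to move uniformly along straight lines. The times at which four such motions cross satisfy a linear relation, and our example violates it.

\subsection{The example}

Choose closed geodesics $\ell_i\subset\T^2$ of direction $e_i$, no three of them concurrent. Their union is a graph whose vertices are the crossings. Fix a vertex $X\in\ell_1\cap\ell_3$ and a small number $\beta>0$.

For $i\ne1$, let $v_i$ be the constant vector field $e_i$ on $\ell_i$. Let $v_1$ be a smooth positive multiple of $e_1$ on $\ell_1$, equal to $e_1$ except on the two edges at $X$. We require that, compared with $e_1$, it takes time $\beta$ less to run through the edge entering $X$, and time $\beta$ more to run through the edge leaving $X$. Let $T_i$ be the period of $v_i$, so that $T_ie_i\in\Z^2$.

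Let $\kappa>0$ be small; from now on $o(1)$ refers to $\kappa\to0$. Slow down each $v_i$ by a factor $1+O(\kappa)$, so that its period becomes $\kappa m_i$ for an integer $m_i$. Choose an orbit $\mathcal O_i\subset\ell_i$ of its time-$\kappa$ map that contains no vertex. Extend $v_i$ parallel to $\ell_i$, and multiply it by a cut-off function of the distance to $\ell_i$. We take its support in an annulus of width less than $\kappa$ that avoids $\mathcal O_j$ for $j\neq i$.

Let $f_\kappa$ be the composition of the four time-$\kappa$ maps, lifted along the flows. Each $\mathcal O_i$ is a periodic orbit of $f_\kappa$, with rotation vector $\kappa e_i^\kappa$, where $e_i^\kappa=T_ie_i/(\kappa m_i)\to e_i$.

\begin{lemma}\label{LemUpper}
If $\beta$ is small enough, then $\vartheta_K(f_\kappa)\le(1+o(1))\kappa$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the linear form equal to $1$ on a given side of $Q$. This side contains exactly one of $e_1$ and $e_3$. Define a function $w$ on the vertices by $w(X)=-\beta$ if the side contains $e_1$, and $w=0$ in all other cases. For small $\beta$, every oriented edge of the graph satisfies
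\[
\lambda(\text{edge vector})+w(\text{end})-w(\text{start})\le\text{travel time},
\]
where times are measured before slowing down. Only the four edges at $X$ need checking. If $\lambda(e_1)=1$, equality holds on the two edges of $\ell_1$, and $\lambda(e_3)<1$ leaves room on those of $\ell_3$. If $\lambda(e_3)=1$, then $\lambda(e_1)<1$ leaves room on those of $\ell_1$.

Given $\eta>0$, we can therefore extend $w$ to a smooth function on $\T^2$ such that $\alpha=\lambda+dw$ vanishes near the vertices and $\alpha(v_i)\le1+\eta$ on $\ell_i$. Let $\kappa$ be small. During one iterate of $f_\kappa$, a point is either moved by at most one of the four flows, or stays in the region where $\alpha=0$. In both cases the integral of $\alpha$ along its path is at most $(1+2\eta)\kappa$. So $\lambda\le(1+2\eta)\kappa$ on the rotation set. Applying this to the four sides gives $\rot(\wt f_\kappa)\subset(1+2\eta)\kappa Q$.
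\end{proof}

\subsection{Winding numbers}

Let $F$ be a homeomorphism of $\R^2$ moving points by at most $M$. The function $\arg(F(y)-F(x))-\arg(y-x)$, defined for $x\ne y$, has a unique continuous real determination $\Lambda_F(x,y)$ that tends to $0$ as $|x-y|\to\infty$. It lies in $(-\frac\pi2,\frac\pi2)$ when $|x-y|>2M$, and
\[
\Lambda_{FF'}(x,y)=\Lambda_F(F'(x),F'(y))+\Lambda_{F'}(x,y).
\]
For lifts $x,y$ of periodic points with distinct rotation vectors, put
\[
\operatorname{wind}_F(x,y)=\sum_{n\in\Z}\Lambda_F\big(F^n(x),F^n(y)\big).
\]
By the cocycle relation, this number is invariant under conjugacy by lifts of elements of $\Homeo_0(\T^2)$. If the two orbits remain more than $2M$ apart, it is the total variation of the argument along the polygonal path with vertices $F^n(y)-F^n(x)$.

Lift each $\ell_i$ to a straight line $\wt\ell_i$. Let $X_{ij}=X_{ji}$ be the crossing of $\wt\ell_i$ and $\wt\ell_j$, the lifts being chosen so that $X_{13}$ lies over $X$. Fix a vertex $q_i\in\wt\ell_i$ that does not lie over $X$, and write $X_{ij}=q_i+t_{ij}e_i$. Let $(x_i(n))_{n\in\Z}$ be the lift of $\mathcal O_i$ to $\wt\ell_i$, indexed so that $x_i(0)$ is $O(\kappa)$-close to $q_i$. Let $k_{ij}$ be the last index for which $x_i(k_{ij})$ precedes $X_{ij}$. By construction,
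\begin{equation}\label{EqTimes}
\kappa k_{13}\to t_{13}-\beta,\qquad\kappa k_{ij}\to t_{ij}\quad\text{for }(i,j)\ne(1,3).
\end{equation}

\begin{lemma}\label{LemWind}
There is an integer $s_0$, independent of $\kappa$, such that for $i\ne j$ the two numbers $\operatorname{wind}_{\wt f_\kappa}\big(x_i(k_{ij}),x_j(k_{ji}\pm s_0)\big)$ are different.
\end{lemma}

\begin{proof}
Write $x_j(k_{ji}+s+n)-X_{ij}=a_ne_j$ and $x_i(k_{ij}+n)-X_{ij}=b_ne_i$. Both sequences increase by steps comparable to $\kappa$. The first changes sign at $n=-s$ and the second at $n=0$. The displacements of $\wt f_\kappa$ are $O(\kappa)$. So if $|s|$ is a large constant, the two orbits remain more than twice the maximal displacement apart.

The path with vertices $a_ne_j-b_ne_i$ goes from the asymptotic direction $e_i^\kappa-e_j^\kappa$ to the opposite one. It avoids the quadrant $\{a\le0\le b\}$ if $s>0$, and the quadrant $\{b\le0\le a\}$ if $s<0$. The two winding numbers are therefore $\pi$ and $-\pi$, in some order.
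\end{proof}

\subsection{Final proof of Theorem~\ref{ThC}}

By Lemma~\ref{LemUpper}, it suffices to show that $\liminf_{\kappa\to0}\delta_K(f_\kappa)/\kappa>1$. Suppose not. Then, along a sequence $\kappa\to0$, there are conjugates $F=\wt h\wt f_\kappa\wt h^{-1}$ with displacements in $(1+o(1))\kappa K$. Put $y_i(n)=\wt h(x_i(n))$.

The vectors $(y_i(n+1)-y_i(n))/\kappa$ lie in $(1+o(1))K$, and their mean over a period is $e_i^\kappa$. Since $e_i$ is extreme, the only probability on $K$ with barycentre $e_i$ is the Dirac mass. So the mean distance from these vectors to $e_i$ tends to $0$. As $\kappa m_i$ is bounded, periodicity gives
\begin{equation}\label{EqStraight}
y_i(n)=y_i(0)+n\kappa e_i^\kappa+o(1),\qquad\text{uniformly in }n\in\Z .
\end{equation}

We claim that for $i\neq j$,
\begin{equation}\label{EqMeet}
\det\big(y_j(k_{ji})-y_i(k_{ij}),\ e_j^\kappa-e_i^\kappa\big)=o(1).
\end{equation}
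By \eqref{EqStraight}, the two paths with vertices $y_j(k_{ji}\pm s_0+n)-y_i(k_{ij}+n)$ both stay $o(1)$-close to the line through $y_j(k_{ji})-y_i(k_{ij})$ with direction $e_j^\kappa-e_i^\kappa$. If \eqref{EqMeet} failed along a subsequence, this line would remain at a definite distance from $0$. The two winding numbers for $F$ would then be equal, contradicting Lemma~\ref{LemWind}.

No three of the $e_i$ are collinear. So there are nonzero numbers $c_i$ with $\sum c_i=0$ and $\sum c_ie_i=0$. Expanding the determinants, one finds that for all points $p_1,\dots,p_4$ and all real numbers $u_{ij}$,
\begin{equation}\label{EqRel}
\sum_{i<j}c_ic_j\det\big(p_j+u_{ji}e_j-p_i-u_{ij}e_i,\ e_j-e_i\big)=\sum_{i<j}c_ic_j\,(u_{ji}-u_{ij})\det(e_i,e_j).
\end{equation}
The same identity holds for the $e_i^\kappa$, with coefficients $c_i^\kappa\to c_i$.

Take first $p_i=q_i$ and $u_{ij}=t_{ij}$. The left-hand side of \eqref{EqRel} vanishes because $X_{ij}=X_{ji}$, and so does the right-hand side. Now use the identity for the $e_i^\kappa$, with $p_i=y_i(0)$ and $u_{ij}=\kappa k_{ij}$. Its left-hand side tends to $0$, by \eqref{EqStraight} and \eqref{EqMeet}. By \eqref{EqTimes} and the previous computation, its right-hand side tends to $c_1c_3\,\beta\det(e_1,e_3)\ne0$. This contradiction proves the theorem.\qed

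\small
\begin{thebibliography}{BCLP04}

\bibitem[AZ15]{AZ} S.~Addas-Zanata, \emph{Uniform bounds for diffeomorphisms of the torus and a conjecture of Boyland}, J. Lond. Math. Soc. 91 (2015).

\bibitem[BCLP04]{BCLP} F.~B\'eguin, S.~Crovisier, F.~Le Roux and A.~Patou, \emph{Pseudo-rotations of the closed annulus: variation on a theorem of J.~Kwapisz}, Nonlinearity 17 (2004).

\bibitem[D\'av18]{Dav} P.~D\'avalos, \emph{On annular maps of the torus and sublinear diffusion}, J. Inst. Math. Jussieu 17 (2018).

\bibitem[EK71]{EK} R.~Edwards and R.~Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. 93 (1971).

\bibitem[FHS83]{FHS} M.~Freedman, J.~Hass and P.~Scott, \emph{Least area incompressible surfaces in 3-manifolds}, Invent. Math. 71 (1983).

\bibitem[GGL24]{GGL} A.~Garc\'ia-Sassi, P.-A.~Guih\'eneuf and P.~Lessa, \emph{Geodesic tracking and the shape of ergodic rotation sets}, preprint (2024).

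\bibitem[Gui25]{Gui} P.-A.~Guih\'eneuf, \emph{Surface homeomorphisms with big rotation set}, arXiv:2511.15220.

\bibitem[GT25a]{GT1} P.-A.~Guih\'eneuf and F.~A.~Tal, \emph{Bounded deviations in higher genus I: closed geodesics}, arXiv:2511.14222.

\bibitem[GT25b]{GT2} P.-A.~Guih\'eneuf and F.~A.~Tal, \emph{Bounded deviations in higher genus II: minimal laminations}, arXiv:2511.14226.

\bibitem[Hae24]{Hae} T.~Haettel, \emph{Lattices, injective metrics and the $K(\pi,1)$ conjecture}, Algebr. Geom. Topol. 24 (2024).

\bibitem[HS92]{HS} J.~Hass and P.~Scott, \emph{Homotopy equivalence and homeomorphism of 3-manifolds}, Topology 31 (1992).

\bibitem[Kwa03]{Kwa} J.~Kwapisz, \emph{Combinatorics of torus diffeomorphisms}, Ergodic Theory Dynam. Systems 23 (2003).

\bibitem[LCT18]{LCT} P.~Le Calvez and F.~A.~Tal, \emph{Forcing theory for transverse trajectories of surface homeomorphisms}, Invent. Math. 212 (2018).

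\bibitem[LPSW24]{LPSW} F.~Le Roux, A.~Passeggi, M.~Sambarino and M.~Wolff, \emph{A note on weak conjugacy for homeomorphisms of surfaces}, arXiv:2407.01042.

\bibitem[Man16]{Mann} K.~Mann, \emph{Automatic continuity for homeomorphism groups and applications}, Geom. Topol. 20 (2016).

\bibitem[Mil18]{Mil} E.~Militon, \emph{Conjugacy class of homeomorphisms and distortion elements in groups of homeomorphisms}, arXiv:1405.1000.

\bibitem[MZ89]{MZ} M.~Misiurewicz and K.~Ziemian, \emph{Rotation sets for maps of tori}, J. Lond. Math. Soc. 40 (1989).

\bibitem[Mun60]{Mun} J.~Munkres, \emph{Obstructions to the smoothing of piecewise-differentiable homeomorphisms}, Ann. of Math. 72 (1960).

\bibitem[Sch98]{Sch} S.~J.~Schreiber, \emph{On growth rates of subadditive functions for semiflows}, J. Differential Equations 148 (1998).

\end{thebibliography}

\end{document}
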